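\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Integrability for Rough Almost Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Newlander--Nirenberg theorem for the rough almost
complex structures of Hill and Taylor. It is a Newton iteration through smooth
charts, with the error measured in one norm, and it applies to every structure
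of class $H^{1/2,q}$, $q>4n$, in real dimension $2n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $J\in\End(T\Omega)$, $J^2=-I$, be an almost complex structure on a smooth
$2n$-dimensional manifold $\Omega$. One calls $J$ integrable if $\Omega$ is
covered by $C^1$ charts $F$, with values in $\CC^n$, that are holomorphic:
\begin{equation}\label{hol}
DF\,J=i\,DF .
\end{equation}
One calls $J$ formally integrable if its Nijenhuis tensor
\begin{equation}\label{nij}
N_J(X,Y)=[X,Y]-[JX,JY]+J[X,JY]+J[JX,Y]
\end{equation}
is zero. That the second property implies the first was proved for sufficiently
smooth $J$ by Newlander and Nirenberg \cite{NN}, and for $J\in C^{1+\varepsilon}$
in \cite{NW}, \cite{Mal} and \cite{Web}. Hill and Taylor \cite{HT} went below
Lipschitz regularity, assuming only that, locally,
\begin{equation}\label{HT}
J\in C^r\cap H^{s,p},\qquad 0<r<s,\quad r+s>1,\quad sp>2n,\quad 1<p<\infty ,
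\end{equation}
where $H^{s,p}=(1-\Delta)^{-s/2}L^p$. We prove their theorem in the following
form.

\begin{theorem}\label{main}
Let $J$ be a formally integrable almost complex structure on $\Omega$ such that,
locally,
\begin{equation}\label{hyp}
J\in H^{1/2,q},\qquad 4n<q<\infty .
\end{equation}
Then $J$ is integrable, with holomorphic charts of class $H^{3/2,q}\subset C^1$.
\end{theorem}

Condition \eqref{HT} implies \eqref{hyp}. Indeed it gives $s>1/2$, so we may take
$q=p$ if $p>4n$. If $p\le 4n$, take $q>4n$ so close to $4n$ that
$1/2-2n/q\le s-2n/p$; then $H^{s,p}\subset H^{1/2,q}$ by Sobolev embedding. Thus
Theorem \ref{main} contains Theorem 1.1 of \cite{HT}, and the H\"older hypothesis
there can be replaced by $s\ge 1/2$.

The proof in \cite{HT} uses Malgrange's factorization, as do the later extensions
\cite{HT2} and \cite{St}. It solves a nonlinear elliptic system for one factor,
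proves regularity for a second system by paradifferential calculus, and then
appeals to analyticity of elliptic solutions and to the Cartan--K\"ahler theorem.
We need none of these steps, and we assume no earlier case of the theorem. We take
instead Webster's idea \cite{Web} of a Newton iteration based on a homotopy formula
for $\db$ on shrinking balls. It has been developed in \cite{G}, \cite{GG},
\cite{Sh} and \cite{GS}, always for structures better than $C^1$. Two observations
make it short here. First, the quadratic error lies in $H^{-1/2,q}$, and the
homotopy operator returns it to $H^{1/2,q}$, so one norm suffices. Second,
\eqref{hol} is linear in $F$ and smooth maps are dense in $H^{3/2,q}$, so all the
approximate charts can be taken smooth, with no smoothing estimates. Hence $N_J$
is never transformed by a rough map, and the solution is the sum of a series
rather than an infinite composition.

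We begin with three properties of $H^{1/2,q}$, the first of which gives $N_J$ its
meaning. From now on $q>4n$ is fixed, $\|\cdot\|_\sigma$ is the norm of
$H^{\sigma,q}(\RR^{2n})$, and constants $C$ depend only on $n$ and $q$ unless
we say otherwise.

\begin{lemma}\label{space}
Let $u\in H^{1/2,q}(\RR^{2n})$.
\begin{enumerate}
\item[(a)] For $\sigma=\pm1/2$ we have $\|uv\|_\sigma\le C\|u\|_{1/2}\|v\|_\sigma$.
\item[(b)] If $f$ is a diffeomorphism of $\RR^{2n}$ and $f,f^{-1}$ have Lipschitz
constants at most $M$, then $\|u\circ f\|_{1/2}\le C_M\|u\|_{1/2}$.
\item[(c)] If $u(0)=0$, $u_t(x)=u(tx)$ and $\varphi\in C_0^\infty$, then
$\|\varphi u_t\|_{1/2}\to0$ as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Strichartz \cite{Str}, for $0<s<1$ and $1<p<\infty$ a function $u$
lies in $H^{s,p}$ exactly when $u$ and
\[
Su(x)=\Bigl(\int_0^\infty\Bigl(\tau^{-2n}\int_{|y-x|<\tau}|u(y)-u(x)|\,dy\Bigr)^2
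\frac{d\tau}{\tau^{1+2s}}\Bigr)^{1/2}
\]
lie in $L^p$, and $\|u\|_{L^p}+\|Su\|_{L^p}$ is an equivalent norm. Take $s=1/2$.
As in \cite{Str}, the triangle inequality gives
\begin{equation}\label{leib}
S(uv)\le\|u\|_{L^\infty}\,Sv+|v|\,Su .
\end{equation}

(a) Let $p$ be $q$ or its dual exponent $q'$, and let $1/a=1/p-1/q$. Since
$2n/q<1/2$, we have $H^{1/2,q}\subset L^\infty$ and $H^{1/2,p}\subset L^a$. So
\eqref{leib} and H\"older's inequality show that multiplication by $u$ has norm at
most $C\|u\|_{1/2}$ on $H^{1/2,p}$. For $p=q$ this is the case $\sigma=1/2$. For
$p=q'$ it defines the product on the dual space $H^{-1/2,q}$, with the same bound.

(b) A change of variables gives $S(u\circ f)\le C_M\,(Su)\circ f$, and composition
with $f$ is bounded on $L^q$.

(c) By \eqref{leib}, $S(\varphi u_t)\le\|\varphi\|_{L^\infty}Su_t+|u_t|\,S\varphi$.
Here $\|Su_t\|_{L^q}=t^{1/2-2n/q}\|Su\|_{L^q}\to0$. Also $u_t\to0$ pointwise and
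boundedly, so $u_t\,S\varphi$ and $u_t\varphi$ tend to $0$ in $L^q$.
\end{proof}

\begin{remark}\label{facts}
The other facts that we quote about $H^{s,p}(\RR^{2n})$, $1<p<\infty$, are
textbook ones; see \cite{S} and \cite{T}. The space $C_0^\infty$ is dense, the dual
is $H^{-s,p'}$, and
$\|u\|_{H^{s+1,p}}\approx\|u\|_{H^{s,p}}+\|Du\|_{H^{s,p}}$. One has
$H^{s,p}\subset H^{\sigma,a}$ if $p\le a<\infty$ and $s-2n/p\ge\sigma-2n/a$, and
$H^{s,p}$ embeds in the bounded continuous functions if $sp>2n$. Finally there is
the Calder\'on--Zygmund estimate: if $\Gamma$ is the Newtonian kernel and
$\varphi\in C_0^\infty$, then $g\mapsto\varphi\,(\nabla\Gamma*(\varphi g))$ is
bounded from $H^{s,p}$ to $H^{s+1,p}$ for every real $s$.
\end{remark}

\begin{remark}\label{natural}
For any matrix function $A$ on $\RR^{2n}$ put
\begin{equation}\label{NA}
N_A(X,Y)=(A\,\pa_XA-\pa_{AX}A)Y-(A\,\pa_YA-\pa_{AY}A)X .
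\end{equation}
By Lemma \ref{space}(a), $A\mapsto N_A$ is continuous from $H^{1/2,q}$ to
$H^{-1/2,q}$, and
\begin{equation}\label{Nest}
\|N_A\|_{-1/2}\le C\|A\|_{1/2}^2 .
\end{equation}
For smooth $A$, \eqref{NA} is the expansion of
$-A^2[X,Y]-[AX,AY]+A[X,AY]+A[AX,Y]$, so \eqref{NA} is the meaning of \eqref{nij}
under \eqref{hyp}. It agrees with the paraproduct definition in \cite{HT}, since
both are limits of \eqref{NA} under mollification. The bracket expression also shows
that
\[
N_{f_*A}=f_*N_A,\qquad f_*A=\bigl(Df\,A\,(Df)^{-1}\bigr)\circ f^{-1},
\]
for smooth $A$ and smooth bi-Lipschitz diffeomorphisms $f$ of $\RR^{2n}$. By
density and Lemma \ref{space}(a),(b), this persists when $A$ is locally in
$H^{1/2,q}$.
\end{remark}

In \S2 we normalize $J$ and write out the formal integrability condition. In \S3 we
construct the homotopy operator, and in \S4 we carry out the iteration, which
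proves Theorem \ref{main}. In \S5, which the proof does not use, we recover the
regularity of the charts found in \cite{HT} under \eqref{HT}.

\section{Preliminaries}

Let $B_\rho=\{z\in\CC^n:|z|<\rho\}$, and fix $\varphi\in C_0^\infty(\CC^n)$ equal to
$1$ on $B_2$. Choose smooth coordinates centered at a given point of $\Omega$ in
which $J(0)$ is multiplication by $i$. Near $0$ we have $J=i+u$ with
$u\in H^{1/2,q}(\CC^n)$ and $u(0)=0$. A dilation replaces $u$ by $u_t$. Setting
$A=\varphi u_t$ with $t$ small, we may therefore assume that
\begin{equation}\label{norm}
J=i+A\ \text{ on }\CC^n,\qquad J^2=-I\ \text{ and }\ N_J=0\ \text{ on }B_2,
\end{equation}
where, by Lemma \ref{space}(c), $\|A\|_{1/2}$ is as small as we wish. We must solve
$LF=0$ near $0$, with $DF(0)$ invertible, for the linear operator
\[
Lf=Df\,J-i\,Df .
\]
Note that $L(\id)=A$, and that $L:H^{3/2,q}\to H^{1/2,q}$ is continuous.

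A function $E$ with values in $\End_\RR(\CC^n)$ is the same thing as a
$\CC^n$-valued $1$-form. As such it splits into $E^{1,0}=\frac12(E-iEi)$ and
$E^{0,1}=\frac12(E+iEi)$. In particular
\begin{equation}\label{dbar}
i\,Du-Du\,i=2i\,\db u .
\end{equation}
Here and below, types and $\db$ refer to the standard structure of $\CC^n$.

\begin{lemma}\label{quad}
Let $E\in H^{1/2,q}$. On any open set where $(i+E)^2=-I$ and $N_{i+E}=0$,
\[
E^{1,0}=\tfrac i2E^2,\qquad \db E^{0,1}=\tfrac i2N_E^{0,2}.
\]
\end{lemma}

\begin{proof}
The first hypothesis reads $iE+Ei=-E^2$; multiply on the left by $-i/2$. Next, for
constant $X$ and $Y$, \eqref{NA} and \eqref{dbar} give
\[
(N_{i+E}-N_E)(X,Y)=(i\pa_X-\pa_{iX})(EY)-(i\pa_Y-\pa_{iY})(EX)=2i\,(\db E)(X,Y).
\]
So $\db E=\frac i2N_E$, and we take the part of type $(0,2)$.
\end{proof}

\section{A homotopy formula}

The next lemma is a version, with cutoffs in place of boundary integrals, of the
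classical Koppelman--Leray formula used in \cite{Web}. We prove it by the old
device of using a Newtonian potential to reduce to analytic forms, to which
Poincar\'e's lemma applies.

\begin{lemma}\label{homotopy}
For $0<\delta<\rho\le1$ there is a $\CC$-linear operator $P$, taking $(0,k)$-forms
on $\CC^n$ to $(0,k-1)$-forms for $k=1,2$, such that $Pg$ depends only on
$g|_{B_\rho}$,
\begin{equation}\label{Pest}
\|Pg\|_{\sigma+1}\le C\delta^{-\nu}\|g\|_\sigma,\qquad\sigma=\pm1/2,
\end{equation}
with $\nu=\nu(n)>0$, and every $(0,1)$-form $g\in H^{1/2,q}$ satisfies
\begin{equation}\label{Pid}
g=\db Pg+P\db g\quad\text{on }B_{\rho-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $B'=B_{\rho-2\delta/3}$. Take $\chi\in C_0^\infty(B_\rho)$ equal to $1$ on
$B_{\rho-\delta/3}$ and $\psi\in C_0^\infty(B')$ equal to $1$ on $B_{\rho-\delta}$,
with derivatives of order $l$ bounded by $C_l\delta^{-l}$. Let $\iota_j$ be
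contraction with $\pa/\pa\bar z_j$, and let
\[
Kg=\sum_j\kappa_j*\iota_jg,\qquad
\kappa_j(z)=4\frac{\pa\Gamma}{\pa z_j}=\frac{c_n\bar z_j}{|z|^{2n}} .
\]
Since $\sum_j\pa\kappa_j/\pa\bar z_j=\Delta\Gamma$ is the Dirac mass,
$\db K+K\db=I$ on compactly supported $(0,k)$-forms with distribution coefficients.
Applied to $\chi g$, this gives
\begin{equation}\label{BM}
g=\db K(\chi g)+K(\chi\db g)+Rg\quad\text{on }B',\qquad Rg=K(\db\chi\wedge g).
\end{equation}
Apply $\db$ to \eqref{BM} and compare with \eqref{BM} for $\db g$. It follows that
$\db Rg=R\db g$ on $B'$.

Now replace $\bar z$ by an independent variable $w\in\CC^n$ in the kernel of $R$, so
that $\kappa_j(z-\zeta)$ becomes
$c_n(w_j-\bar\zeta_j)\bigl((z-\zeta)\cdot(w-\bar\zeta)\bigr)^{-n}$, where
$a\cdot b=\sum a_jb_j$. For $z\in B'$, $\zeta\in\supp\db\chi$ and $0\le t\le1$,
\begin{equation}\label{denom}
\operatorname{Re}\,\bigl((z-\zeta)\cdot(t\bar z-\bar\zeta)\bigr)
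\ge(|\zeta|-|z|)(|\zeta|-t|z|)\ge\delta^2/9 .
\end{equation}
Hence $Rg$ is the restriction to $w=\bar z$ of a form
$\widetilde Rg=\sum_{|I|=k}r_I(z,w)\,dw_I$ that is holomorphic on a connected
neighborhood of $\{(z,t\bar z):z\in B',\ 0\le t\le1\}$. The identity
$d_w\widetilde Rg=\widetilde R\db g$ holds for $w=\bar z$, hence on this whole
neighborhood by the identity theorem. Apply Poincar\'e's radial homotopy formula to
$\widetilde Rg$ in the variable $w$, and then set $w=\bar z$. For a $(0,1)$-form $g$
the result is
\begin{equation}\label{poin}
Rg=\db Qg+Q\db g\quad\text{on }B',
\end{equation}
where, on $(0,k)$-forms,
\[
Qg(z)=\sum_{j,I}\Bigl(\int_0^1t^{k-1}r_I(z,t\bar z)\,dt\Bigr)\,
\bar z_j\,\iota_j\,d\bar z_I .
\]

Set $Pg=\psi K(\chi g)+\psi Qg$. Then \eqref{Pid} follows from \eqref{BM} and
\eqref{poin}. Multiplication by $\chi$ or $\psi$ has norm at most $C\delta^{-2}$ on
$H^{\pm1/2,q}$ and $H^{3/2,q}$, by Lemma \ref{space}(a) and Leibniz's rule. So
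$\psi K\chi=\psi(\varphi K\varphi)\chi$ satisfies \eqref{Pest}, by the
Calder\'on--Zygmund estimate. By \eqref{denom}, $\psi Q$ has an integral kernel in
$C_0^\infty(B_1\times B_1)$, each derivative of which is bounded by a constant times
a power of $1/\delta$. So $\psi Q$ satisfies \eqref{Pest} too.
\end{proof}

\section{Newton iteration}

Scale the norm of $H^{3/2,q}$ so that $\sup|v|+\sup|Dv|\le\|v\|_{3/2}$. By Lemma
\ref{space}(a) we can fix $\eta\in(0,1/4]$ such that $E\mapsto E\,Dv$ has norm at
most $1/2$ on $H^{1/2,q}$ whenever $\|v\|_{3/2}\le\eta$. Call $f:\CC^n\to\CC^n$
\emph{admissible} if
\[
f-\id\in C_0^\infty,\qquad\|f-\id\|_{3/2}\le\eta .
\]
Such an $f$ is a smooth diffeomorphism, $f$ and $f^{-1}$ have Lipschitz constants at
most $2$, and
\begin{equation}\label{balls}
B_{1/4}\subset\{|f|<\rho\}\subset B_2\quad\text{for }1/2\le\rho\le1 .
\end{equation}
By Lemma \ref{space}(b) and a Neumann series, the pull-back $f^*E=(E\circ f)\,Df$ is
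an isomorphism of $H^{1/2,q}$, and it and its inverse have norms at most $C$. We
measure the failure of a map to be holomorphic by
\[
e(f,\rho)=\inf\bigl\{\|\omega\|_{1/2}:\ \omega=Lf\text{ on }\{|f|<\rho\}\bigr\}.
\]

\begin{lemma}\label{step}
There is $\mu=\mu(n,q)>0$ with the following property. If $f$ is admissible,
$1/2\le\rho\le1$, $0<\delta\le1/8$ and $e(f,\rho)<\delta^\mu$, then some
$v\in C_0^\infty$ satisfies
\[
\|v\|_{3/2}<\delta,\qquad e(f+v,\rho-2\delta)<(\delta/2)^\mu .
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $\mu$. By hypothesis there is an $E$ with
$\|E\|_{1/2}\le C\delta^\mu$ and $Lf=f^*E$ on $\{|f|<\rho\}$. That is,
\begin{equation}\label{push}
Df\,J=(i+E\circ f)\,Df\quad\text{on }\{|f|<\rho\},
\end{equation}
or $f_*J=i+E$ on $B_\rho$. By \eqref{norm}, \eqref{balls} and Remark \ref{natural},
Lemma \ref{quad} applies to $E$ on $B_\rho$.

Put $u=(2i)^{-1}PE^{0,1}$, with $P$ from Lemma \ref{homotopy} acting on each
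component. The chain rule, \eqref{push} and \eqref{dbar} give
\[
L(f+u\circ f)=f^*\bigl(E+Du\,(i+E)-i\,Du\bigr)=f^*\bigl(E-2i\,\db u+Du\,E\bigr)
\]
on $\{|f|<\rho\}$. On $B_{\rho-\delta}$ we have
$E-2i\,\db u=E^{1,0}+P\db E^{0,1}$, by \eqref{Pid}. So Lemma \ref{quad} gives
\begin{equation}\label{new}
L(f+u\circ f)=f^*E'\ \text{ on }\{|f|<\rho-\delta\},\qquad
E'=\tfrac i2E^2+\tfrac i2PN_E^{0,2}+Du\,E .
\end{equation}
Each term of $E'$ is quadratic in $E$. By Lemma \ref{space}, \eqref{Nest},
\eqref{Pest} and the identity $D(u\circ f)=f^*(Du)$,
\[
\|u\circ f\|_{3/2}\le C\delta^{\mu-\nu},\qquad
\|f^*E'\|_{1/2}\le C\delta^{2\mu-\nu}.
\]
Fix $\mu>\nu+1$ so large that $C\,8^{\nu+1-\mu}<2^{-\mu}$. Then
$C\delta^{\mu-\nu}<2^{-\mu}\delta$, so these two norms are strictly less than
$\delta$ and $(\delta/2)^\mu$ respectively.

Finally choose $v\in C_0^\infty$ so close to $u\circ f$ in $H^{3/2,q}$ that
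$\|v\|_{3/2}<\delta$ and that $\omega=f^*E'+L(v-u\circ f)$ satisfies
$\|\omega\|_{1/2}<(\delta/2)^\mu$. By \eqref{new}, $L(f+v)=\omega$ on
$\{|f|<\rho-\delta\}$. Since $|v|<\delta$, this set contains
$\{|f+v|<\rho-2\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta_k=2^{-k-1}\eta$, $\rho_0=1$ and $\rho_{k+1}=\rho_k-2\delta_k$. Then
$\delta_k\le1/8$, $\sum_{k\ge0}\delta_k=\eta$ and $\rho_k\ge1/2$. Arrange in
\eqref{norm} that $\|A\|_{1/2}<\delta_0^\mu$. Starting from $f_0=\id$, Lemma
\ref{step} yields by induction admissible maps $f_k$ with
\[
e(f_k,\rho_k)<\delta_k^\mu,\qquad\|f_{k+1}-f_k\|_{3/2}<\delta_k .
\]
They converge in $C^1$ to a map $F$ with $\|F-\id\|_{3/2}\le\eta$. Since
$|DF-I|\le1/4$, this map is a $C^1$ diffeomorphism. By \eqref{balls},
$|Lf_k|\le C\delta_k^\mu$ on $B_{1/4}$. Hence $LF=0$ on $B_{1/4}$, and $F$ is a
holomorphic chart there.
\end{proof}

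\section{Further regularity of the charts}

Under \eqref{HT} with $s<1$, the charts of \cite{HT} belong to
$C^{1+r}\cap H^{1+s,p}$. So do ours, as one sees from the linear equation $LF=0$ by
the argument customary for the Beltrami equation.

\begin{proposition}
Let $J$ be an almost complex structure locally of class $C^r\cap H^{s,p}$, with
$0<r,s<1$ and $2n/s<p<\infty$. Then every holomorphic function $f$ of class $C^1$ is
locally in $C^{1+r}\cap H^{1+s,p}$.
\end{proposition}

\begin{proof}
Let $\mathcal Y=C^r\cap H^{s,p}$ on $\CC^n$. By \eqref{leib}, which holds for every
$s\in(0,1)$, multiplication is continuous on $\mathcal Y$. Write $J=i+A$ near a given
point as in \S2, with $A=\varphi u_t$. Then $\|A\|_{C^r}=O(t^r)$, and
$\|A\|_{H^{s,p}}\to0$ by the proof of Lemma \ref{space}(c), with $t^{s-2n/p}$ in
place of $t^{1/2-2n/q}$.

Let $g=\theta f$, where $\theta\in C_0^\infty(B_2)$ is supported in the domain of $f$
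and equals $1$ near $0$. Then $h=Lg=f\,L\theta$ lies in $\mathcal Y$, and
$2i\,\db g=Dg\,A-h$ by \eqref{dbar}. Since $g=K\db g$, the form $\gamma=Dg\in L^p$
solves
\[
\gamma=T(\gamma A-h),\qquad
T\omega=(2i)^{-1}D\bigl(\varphi K(\varphi\,\omega^{0,1})\bigr).
\]
The operator $T$ is bounded on $L^p$ and $H^{s,p}$ by Remark \ref{facts}, and on
$C^r$ by Schauder's estimate for the Newtonian potential. For small $t$, therefore,
$\gamma\mapsto T(\gamma A-h)$ is a contraction both on $L^p$ and on
$\mathcal Y\subset L^p$. The two fixed points coincide, so $Dg\in\mathcal Y$.
\end{proof}

\end{document}
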